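\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Randomness Is Never Extremal:\\ Worst-Case Dominating Committees of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee is \emph{$\alpha$-dominating} if, for every outsider, some member is preferred to that outsider by at least an $\alpha$-fraction of the voters. Let $\theta_k$ be the largest $\alpha$ that $k$ seats can guarantee in every election. Two random constructions bound this threshold. Sampling a committee from a maximal lottery gives $\theta_k\ge\frac12-\delta_k$, where $\delta_k$ is the expected one-sided Kolmogorov--Smirnov statistic of $k$ points. Sampling an election from the impartial culture gives $\theta_k\le\frac12-\frac1{2k}$. We show that neither bound is tight for any $k\ge2$:
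\[
\frac12-\delta_k<\theta_k<\frac12-\frac1{2k}.
\]
For pairs, the known interval was $[\frac18,\frac14]$, and we prove $\frac18+10^{-5}\le\theta_2\le\frac29$.

The first inequality is the main result. If sampling were optimal, the ranks of a challenger, its challenger, and so on would follow a specific random walk on a circle. A Fourier identity shows that this walk must become negatively correlated with its starting point. Seating both ends of such a chain then beats independent sampling.
\end{abstract}

\section{Introduction}
Suppose that $n$ voters rank $m$ candidates and that $k$ candidates are to be selected. One would like to answer every excluded candidate with a selected one whom half of the voters prefer. No fixed $k$ allows this, because every tournament is the majority relation of some election~\cite{McG53} and tournaments can have arbitrarily large domination number~\cite{Erd63}. If one half is replaced by any $\alpha<\frac12$, a bounded number of seats does suffice~\cite{CRW26a,BCT25}.

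Write $\theta_k$ for the best level that $k$ seats can always achieve. It has been approached from both sides by making one object random.
\begin{itemize}
\item \textbf{A random committee.} Charikar, Ramakrishnan, and Wang~\cite{CRW26a} draw the members independently from a maximal lottery. They obtain $\theta_k\ge\frac12-\delta_k$, where $\delta_2=\frac38$ and $\delta_k\le(1+o(1))\sqrt{\pi/(8k)}$.
\item \textbf{A random election.} Lin, Qin, Wang, and Xia~\cite{LQWX26} find the threshold for uniformly random rankings of very many candidates. They deduce $\theta_k\le\frac12-\frac1{2k}$.
\end{itemize}
Both bounds are exact for $k=1$. For $k=2$, the value $\frac18$ also follows from the quite different market equilibrium argument of Song, Nguyen, and Lin~\cite{SNL26}, a coincidence noted in~\cite{CRW26a}. This raises a question.
\begin{quote}
Is there any $k\ge2$ for which a random committee gives the best guarantee, or a random election is the worst case?
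\end{quote}

\subsection{Our Results}
The answer is no on both counts. Our main result improves the existence guarantee for every committee size beyond one.

\begin{theorem}[Proved in Section~\ref{sec:pos}]\label{thm:pos}
For every $k\ge2$ there is $\eta_k>0$ such that every election has a $(\frac12-\delta_k+\eta_k)$-dominating committee of size $k$. One may take $\eta_2=10^{-5}$.
\end{theorem}

Our second result gives explicit elections that are harder than the impartial culture.

\begin{theorem}[Proved in Section~\ref{sec:neg}]\label{thm:neg}
For every $k\ge2$ we have $\theta_k<\frac12-\frac1{2k}$. Moreover, $\theta_2\le\frac29$.
\end{theorem}

These results fall short of determining $\theta_k$ for any $k\ge2$. The gain in Theorem~\ref{thm:pos} is small, and we give no estimate of it that is uniform in $k$. Theorem~\ref{thm:neg} is of interest mainly for small $k$.

\paragraph{Technical innovations.}
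The sampling analysis is tight for a single committee of independent samples, so an improvement has to use several committees together. We join the two ends of each voter's rank scale into a circle. In an election where the sampling bound is nearly attained, the rank of a challenger is nearly a fixed, rotation-equivariant function of the members' ranks. Feeding each challenger into the next committee therefore produces a random walk.

Each nontrivial Fourier coefficient of a step of this walk has real part $1/k$. Its imaginary part is a multiple of the corresponding coefficient of the interaction between two members (Lemma~\ref{lem:fourier}). So every mode that affects the quality of a committee rotates, and at some time the walk is a better partner for its starting point than a fresh sample would be (Lemma~\ref{lem:overshoot}).

Theorem~\ref{thm:neg} is more elementary. In a product of two cycles, equality in the bound $\frac12-\frac1{2k}$ forces the committee to be perfectly balanced, which is impossible on a cycle of prime length.

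\subsection{Other Related Work}
\paragraph{Dominating sets.}
Alon, Brightwell, Kierstead, Kostochka, and Winkler~\cite{ABKKW06} bounded the size of exact dominating sets in terms of the number of voters. Bourneuf, Charbit, and Thomass\'e~\cite{BCT25} obtained $(\frac12-\varepsilon)$-dominating sets of size $O(\varepsilon^{-2})$ independently of~\cite{CRW26a}. For impossibility results as $k\to\infty$, see~\cite{CRW26a,CRW26b}. Table~\ref{tab:bounds} compares our bounds with the two discussed above.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & \cite{CRW26a,LQWX26} & This paper\\
\hline
$k=2$ & $\frac18\le\theta_2\le\frac14$ & $\frac18+10^{-5}\le\theta_2\le\frac29$\\
\hline
every $k\ge2$ & $\frac12-\delta_k\le\theta_k\le\frac12-\frac1{2k}$ & both inequalities are strict\\
\hline
\end{tabular}
\caption{Worst-case thresholds for $\alpha$-dominating committees.}\label{tab:bounds}
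\end{table}

\paragraph{Winning sets.}
In the weaker notion of Elkind, Lang, and Saffidine~\cite{ELS15}, different voters may defend a committee with different members. Five seats then suffice for a majority~\cite{SNL26}, improving on six~\cite{CLRVW25}. Three do not always suffice, and the case of four is open; see~\cite{KK26} for its current status. Our results do not settle it.

\paragraph{Borrowed tools.}
Ranks relative to a lottery come from~\cite{CLRVW25}, and their link to $\delta_k$ comes from~\cite{CRW26a}. Studying the Kolmogorov--Smirnov statistic by rotating a circle is classical; see, for example, Dwass~\cite{Dwa58}. Products of two cycles were used as hard instances for winning sets in~\cite{CLRVW25}.

\section{Preliminaries}
\paragraph{Profiles.}
A profile consists of finitely many voters, each with a strict ranking of a finite set of candidates. Let $q(a,b)$ be the fraction of voters who strictly prefer $a$ to $b$, so that $q(a,a)=0$. When discussing committees of size $k$, we assume that there are at least $k$ candidates.

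\begin{definition}
A committee $S$ is \emph{$\alpha$-dominating} if each $a\notin S$ has some $b\in S$ with $q(b,a)\ge\alpha$. The threshold $\theta_k$ is the supremum of those $\alpha$ for which every profile has such a committee of size $k$.
\end{definition}

\paragraph{Maximal lotteries.}
Every profile has a distribution $p$ on candidates such that
\begin{equation}\label{eq:ml}
\E_{b\sim p}\,q(a,b)\le\tfrac12\qquad\text{for every candidate }a.
\end{equation}
This follows from the minimax theorem for the game with payoff $q(a,b)-q(b,a)$. Such a $p$ is a \emph{maximal lottery}~\cite{Kre65,Fis84}.

\paragraph{Discrepancy.}
Throughout, $U_1,U_2,\dots$ are independent and uniform on $[0,1]$. For $u\in[0,1]^k$, put $F_u(x)=\frac1k|\{j:u_j\le x\}|$, and define
\[
\delta_k=\E\max_{x\in[0,1]}\bigl(F_{(U_1,\dots,U_k)}(x)-x\bigr).
\]

\paragraph{The circle.}
Let $\T=\mathbb{R}/\Z$. We write $\{x\}\in[0,1)$ for the fractional part of $x$, and $\|x\|$ for its distance to the nearest integer. For a function $g$ and a measure $\nu$ on $\T$, set
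\[
\hat g(\ell)=\int_0^1 g(x)e^{-2\pi i\ell x}\,dx,\qquad \hat\nu(\ell)=\int_\T e^{-2\pi i\ell x}\,d\nu(x).
\]

\section{Committees That Beat Independent Sampling}\label{sec:pos}
In this section we prove Theorem~\ref{thm:pos}. Fix $k\ge2$.

\begin{definition}[Score]
For $x\in\T$ and $u\in\T^k$, let
\[
\varphi(x;u)=\frac1k\sum_{j=1}^k\Bigl(\frac12-\{x-u_j\}\Bigr),\qquad V(u)=\max_{x\in\T}\varphi(x;u).
\]
Call $u$ \emph{generic} if $u_i-u_j\notin\frac1k\Z$ whenever $i\ne j$.
\end{definition}

As $x$ moves forward, the score decreases at unit rate, and it jumps up by $1/k$ at each $u_j$. So the maximum is attained at a coordinate of $u$. If the coordinates are distinct, then
\begin{equation}\label{eq:diff}
\varphi(u_j;u)-\varphi(u_i;u)=\frac{\text{number of coordinates in the arc }(u_i,u_j]}{k}-\{u_j-u_i\}.
\end{equation}
For generic $u$, the $k$ numbers $\varphi(u_j;u)$ are therefore distinct. Let $\sigma(u)$ be the maximizer, and let $\gamma(u)>0$ be the gap between the largest and second largest of these numbers. Rotating all coordinates rotates $\sigma$ and preserves $V$ and $\gamma$. Permuting the coordinates preserves all three.

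For real $x,y\in[0,1]$ we have $\{x-y\}\le x-y+\mathbf 1[y>x]$, with equality when $x<1$. Writing $\bar u$ for the mean of the coordinates of $u\in[0,1]^k$, we get
\begin{equation}\label{eq:line}
\varphi(x;u)\ge F_u(x)-x+\bar u-\tfrac12,
\end{equation}
again with equality when $x<1$. Maximizing over $x$, taking expectations, and rotating gives
\begin{equation}\label{eq:mean}
\E V(0,U_2,\dots,U_k)=\E V(U_1,\dots,U_k)=\delta_k.
\end{equation}

\begin{definition}[Pair interaction and challenger walk]
Let $g(d)=\E V(0,d,U_3,\dots,U_k)$ for $d\in\T$. Let $\nu$ be the law of $\sigma(0,U_2,\dots,U_k)$, and let $Z_N\in\T$ be a sum of $N$ independent draws from $\nu$.
\end{definition}

By \eqref{eq:mean}, the average of $g$ is $\delta_k$. The proofs of the next four lemmas are deferred to Section~\ref{sec:skipped}. The first connects the walk to the interaction.

\begin{lemma}\label{lem:fourier}
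The function $g$ is even and $1$-Lipschitz, and $g(0)>\delta_k$. For every integer $\ell\ne0$,
\[
\hat\nu(\ell)=\frac1k-2\pi i(k-1)\,\ell\,\hat g(\ell).
\]
\end{lemma}

It follows that the walk is eventually a better partner for its origin than a uniform point is.

\begin{lemma}\label{lem:overshoot}
There is an $N\ge1$ such that $\Delta:=\delta_k-\E g(Z_N)>0$.
\end{lemma}

For pairs, everything can be computed.

\begin{lemma}\label{lem:pairs}
For $k=2$ we have $g(d)=\frac12-\frac12\|d\|$ and $\delta_2=\frac38$, and $\gamma(0,U_2)$ is uniform on $[0,\frac12]$. In Lemma~\ref{lem:overshoot} one may take $N=4$ and $\Delta=13/1920$.
\end{lemma}

Finally, a point with nearly maximal score can be replaced by the maximizer.

\begin{lemma}\label{lem:stable}
Let $u$ be generic, let $x\in\T$, and put $r=V(u)-\varphi(x;u)$. If $h:\T\to\mathbb R$ is $1$-Lipschitz and $\max h-\min h\le\omega$, then
\[
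h(x)\le h(\sigma(u))+r+\omega\,\mathbf 1[r\ge\gamma(u)].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Take $N$ and $\Delta$ from Lemma~\ref{lem:overshoot}, and put $\omega=\max g-\min g$. Let $\eta>0$ and $\alpha=\frac12-\delta_k+\eta$. Suppose that some profile has no $\alpha$-dominating committee of size $k$. We show that $\eta$ cannot be small.

Any $k$-tuple of candidates, with repetitions allowed, is contained in a committee of size $k$. For each tuple we can therefore fix a challenger $a=a(b_1,\dots,b_k)$ with
\begin{equation}\label{eq:chal}
q(a,b_j)>1-\alpha\qquad\text{for all }j.
\end{equation}

\paragraph{Step 1: a chain of challengers.}
Let $p$ be a maximal lottery. A \emph{fresh sample} means a new independent draw from $p$. Let $c_0$ be a fresh sample, and define
\begin{align*}
c_i&=a(c_{i-1},\ k-1\text{ fresh samples})\qquad(1\le i\le N),\\
c_{N+1}&=a(c_0,\ c_N,\ k-2\text{ fresh samples}).
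\end{align*}
Independently choose a uniformly random voter $v$. Let $\rho_v(c)$ be the $p$-mass of the candidates that $v$ ranks strictly below $c$.

Give each fresh sample $b$ the \emph{position} $\rho_v(b)+p(b)T$, with a new uniform $T\in[0,1]$ each time. The intervals $[\rho_v(b),\rho_v(b)+p(b)]$ tile $[0,1]$, so these positions are independent and uniform, even conditionally on $v$. Let $X_0$ be the position of $c_0$. For $i\ge1$, give $c_i$ the position $X_i=\rho_v(c_i)$, and let $u^i\in[0,1]^k$ list the positions of the tuple that $c_i$ challenges.

If $v$ prefers $c_i$ to an entry $b$ of that tuple, then $X_i\ge\rho_v(b)+p(b)$, which is at least the position of $b$. So \eqref{eq:chal} gives $\E F_{u^i}(X_i)\ge1-\alpha$.

Put $e_i=\frac12-\E X_i$. Then $e_0=0$, and $e_i\ge0$ by \eqref{eq:ml}. The expected mean of the coordinates of $u^i$ is $\frac12-e_{i-1}/k$. By \eqref{eq:line},
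\begin{equation}\label{eq:score}
\E\varphi(X_i;u^i)\ge\delta_k-\eta+e_i-\frac{e_{i-1}}k\qquad(1\le i\le N+1).
\end{equation}

\paragraph{Step 2: every challenger is nearly optimal.}
For $1\le i\le N$, condition on $v$ and on everything drawn before the fresh samples of step $i$. After rotation by $-X_{i-1}$, the vector $u^i$ has the law of $(0,U_2,\dots,U_k)$. Thus $u^i$ is almost surely generic, $\E V(u^i)=\delta_k$, and $\sigma(u^i)-X_{i-1}$ has conditional law $\nu$.

Let $r_i=V(u^i)-\varphi(X_i;u^i)\ge0$ and $R=\sum_{i=1}^N\E r_i$. Every partial sum of the terms $e_i-e_{i-1}/k$, starting from $i=1$, is nonnegative. Summing \eqref{eq:score} over $i\le N$ therefore gives
\begin{equation}\label{eq:regret}
R\le N\eta.
\end{equation}
For the last challenger, $\E\varphi(X_{N+1};u^{N+1})\le\E V(u^{N+1})=\E g(X_N-X_0)$. Summing \eqref{eq:score} over $i\le N+1$ gives
\begin{equation}\label{eq:lower}
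\E g(X_N-X_0)\ge\delta_k+R-(N+1)\eta.
\end{equation}

\paragraph{Step 3: the chain follows the walk.}
For $0\le i\le N$, let $h_i(d)=\E g(d+Z_{N-i})$. Each $h_i$ is $1$-Lipschitz with oscillation at most $\omega$. By the conditional law found in Step~2,
\[
\E h_i(\sigma(u^i)-X_0)=\E h_{i-1}(X_{i-1}-X_0).
\]
Applying Lemma~\ref{lem:stable} to the function $x\mapsto h_i(x-X_0)$ yields
\[
\E h_i(X_i-X_0)\le\E h_{i-1}(X_{i-1}-X_0)+\E r_i+\omega\Pr[r_i\ge\gamma(u^i)].
\]
Sum this over $1\le i\le N$, using $h_N=g$ and $h_0(0)=\delta_k-\Delta$. Comparing with \eqref{eq:lower}, the term $R$ cancels and we obtain
\begin{equation}\label{eq:main}
\Delta\le(N+1)\eta+\omega\sum_{i=1}^N\Pr[r_i\ge\gamma(u^i)].
\end{equation}

\paragraph{Step 4: conclusion.}
By Markov's inequality and \eqref{eq:regret},
\[
\sum_{i=1}^N\Pr[r_i\ge\gamma(u^i)]\le N\Pr\bigl[\gamma(0,U_2,\dots,U_k)\le\sqrt\eta\,\bigr]+N\sqrt\eta.
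\]
This bound does not depend on the profile. It tends to $0$ with $\eta$, since $\gamma>0$ almost surely. Hence \eqref{eq:main} fails for some $\eta=\eta_k>0$, which proves the first claim.

Now let $k=2$ and use Lemma~\ref{lem:pairs}. If $\gamma$ is uniform on $[0,\frac12]$, then $\E[\gamma\mathbf 1_A]\ge\Pr[A]^2/4$ for every event $A$. Taking $A=\{r_i\ge\gamma(u^i)\}$ gives $\Pr[A]\le2\sqrt{\E r_i}$. By Cauchy--Schwarz and \eqref{eq:regret}, the four probabilities in \eqref{eq:main} sum to at most $8\sqrt\eta$. Since $\omega=\frac14$, we get
\[
\frac{13}{1920}\le5\eta+2\sqrt\eta.
\]
The left side exceeds $0.0067$, and at $\eta=10^{-5}$ the right side is below $0.0064$. This contradiction proves the second claim.
\end{proof}

\subsection{Skipped Proofs of Lemmas~\ref{lem:fourier}--\ref{lem:stable}}\label{sec:skipped}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
For $t\ge0$ we have $\{y+t\}\le\{y\}+t$. So moving one coordinate of $u$ backward by $t$ lowers $\varphi(x;u)$ by at most $t$. The same holds if we move one coordinate forward by $t$ and move $x$ along with it. Therefore $V$ is $1$-Lipschitz in each coordinate, and so is $g$. Exchanging the first two coordinates and rotating shows that $g(d)=g(-d)$.

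Near a generic $u$, we have $V(u)=\varphi(u_j;u)$ for a fixed index $j$, and this function is locally affine. Its derivative in $u_2$ is $1/k$ if $j\ne2$, and $-(k-1)/k$ if $j=2$. Put
\[
s(d)=\Pr[\sigma(0,d,U_3,\dots,U_k)=d].
\]
By Fubini's theorem, $g'(d)=\frac1k-s(d)$ almost everywhere. By symmetry among the coordinates, $\nu$ consists of an atom of mass $1/k$ at $0$ and the density $(k-1)s(d)$. For $\ell\ne0$ we have $\hat s(\ell)=-2\pi i\ell\hat g(\ell)$, which gives the stated identity.

It remains to show that $g(0)>\delta_k$. For every $x$, the score $\varphi(x;u_1,u_2,u_3,\dots)$ is the average of $\varphi(x;u_1,u_1,u_3,\dots)$ and $\varphi(x;u_2,u_2,u_3,\dots)$. Taking maxima and expectations gives $g(d)\le g(0)$ for all $d$. If $1-\frac1k<d<1$, then by \eqref{eq:diff} the coordinate $0$ scores more than the coordinate $d$. So $s(d)=0$ and $g'(d)=1/k$ on that interval. Thus $g$ is continuous and nonconstant, and its maximum $g(0)$ exceeds its average $\delta_k$.
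\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overshoot}]
Since $g$ is even, its Fourier coefficients are real and $\hat g(-\ell)=\hat g(\ell)$. Since $g'$ is bounded, $\sum_\ell\ell^2\hat g(\ell)^2<\infty$. In particular $\sum_\ell|\hat g(\ell)|<\infty$, and the numbers
\[
y_\ell=2\pi(k-1)\,\ell\,|\hat g(\ell)|\qquad(\ell\ge1)
\]
tend to $0$. Expanding $g$ in its Fourier series and using Lemma~\ref{lem:fourier}, we get, for all $N\ge0$,
\[
\E g(Z_N)-\delta_k=2\sum_{\ell\ge1}\hat g(\ell)\operatorname{Re}\Bigl(\frac1k+iy_\ell\Bigr)^N
=2\sum_{y>0}A_y\operatorname{Re}\Bigl(\frac1k+iy\Bigr)^N.
\]
Here $A_y$ is the finite sum of $\hat g(\ell)$ over those $\ell\ge1$ with $y_\ell=y$. The terms with $y_\ell=0$ drop out because they have $\hat g(\ell)=0$.

At $N=0$ the left side is $g(0)-\delta_k>0$, so some $A_y$ is nonzero. The values $y_\ell$ accumulate only at $0$. Hence there is a largest $y$ with $A_y\ne0$, and all smaller such values are bounded away from it. For this $y$, write $\frac1k+iy=\lambda e^{i\psi}$ with $\lambda>0$ and $0<\psi<\pi/2$. Then
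\[
\E g(Z_N)-\delta_k=2\lambda^N\bigl(A_y\cos(N\psi)+o(1)\bigr)\qquad(N\to\infty).
\]
Because $0<\psi<\pi/2$, each of the inequalities $\cos(N\psi)\ge\frac12$ and $\cos(N\psi)\le-\frac12$ holds infinitely often. So the right side is negative for some $N\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
For $u=(0,d)$ with $0<d<1$, the coordinate $d$ scores $\frac12-\frac d2$ and the coordinate $0$ scores $\frac d2$. This gives the claims about $g$, $\delta_2$, and $\gamma$. It also shows that a step of the walk is $0$ with probability $\frac12$, and is otherwise uniform on $[0,\frac12]$.

Let $S_j$ be a sum of $j$ independent uniform variables on $[0,\frac12]$. For odd $\ell$ we have $\E e^{2\pi i\ell S_j}=(2i/(\pi\ell))^j$. We use the identities
\[
\|d\|=\frac14-\frac2{\pi^2}\sum_\ell\frac{\cos(2\pi\ell d)}{\ell^2},\qquad
\sum_\ell\ell^{-4}=\frac{\pi^4}{96},\qquad \sum_\ell\ell^{-6}=\frac{\pi^6}{960},
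\]
where $\ell$ ranges over the positive odd integers. They give $\E\|S_j\|=0,\frac14,\frac13,\frac14,\frac{13}{60}$ for $j=0,\dots,4$. Therefore
\[
\E\|Z_4\|=\frac1{16}\Bigl(4\cdot\frac14+6\cdot\frac13+4\cdot\frac14+\frac{13}{60}\Bigr)=\frac14+\frac{13}{960},
\]
and $\Delta=13/1920$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $u_j$ be the last coordinate at or before $x$ on the circle. Then $\varphi(x;u)=\varphi(u_j;u)-\{x-u_j\}$. If $u_j=\sigma(u)$, then $r=\{x-u_j\}$, and the Lipschitz bound applies. Otherwise $r\ge\gamma(u)$, and the oscillation bound applies.
\end{proof}

\section{Elections Harder Than the Impartial Culture}\label{sec:neg}
We now prove Theorem~\ref{thm:neg}. For a profile $P$ and a probability vector $w\in\mathbb R^k$, define
\[
\operatorname{val}_P(w)=\min_{b_1,\dots,b_k}\ \max_a\ \sum_{j=1}^k w_j\,q(a,b_j),
\]
where the $b_j$ may repeat. A standard minimax and rounding argument reduces the problem to these weighted values.

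\begin{lemma}\label{lem:blocks}
Let $\beta>0$. If profiles $P_1,\dots,P_r$ satisfy $\frac1r\sum_{i=1}^r\operatorname{val}_{P_i}(w)\ge\beta$ for every $w$, then $\theta_k\le1-\beta$.
\end{lemma}
\begin{proof}
Fix $0<\varepsilon<\beta$. By repeating the list, we may assume $r>k/\varepsilon^2$. Form a profile whose candidates are the vectors with $i$th coordinate a candidate of $P_i$. Its voters form $r$ blocks of equal size. Block $i$ replicates the voters of $P_i$ and ranks vectors by their $i$th coordinate, breaking ties arbitrarily.

Given a committee $b_1,\dots,b_k$, put
\[
Q_j(a)=\frac1r\sum_{i=1}^r q_{P_i}(a_i,b_{j,i})\le q(a,b_j).
\]
The coordinates of $a$ can be optimized separately, so $\max_a\sum_jw_jQ_j(a)\ge\beta$ for every $w$. By the minimax theorem, some random $a$ has $\E Q_j(a)\ge\beta$ for all $j$.

These expectations depend only on the marginals of $a$, so we may take its coordinates to be independent. Each $Q_j(a)$ then has variance at most $1/r$. By Chebyshev's inequality and a union bound, some $a$ satisfies $q(a,b_j)\ge\beta-\varepsilon>0$ for all $j$. This $a$ lies outside the committee, which is therefore not $\alpha$-dominating for any $\alpha>1-\beta+\varepsilon$.
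\end{proof}

\begin{definition}[Two-cycle profile]
For $m,t\ge2$, the profile $C_{m,t}$ has candidate set and voter set $\Z_m\times\Z_t$. Voter $(i,j)$ ranks the candidates $(x,y)$ in decreasing lexicographic order of $((x-i)\bmod m,\ (y-j)\bmod t)$. We call $x$ the \emph{cell} of the candidate $(x,y)$.
\end{definition}

Counting voters gives
\begin{equation}\label{eq:cycle}
q\bigl((x,y),(x',y')\bigr)=
\begin{cases}
\{(x'-x)/m\}&\text{if }x\ne x',\\
\{(y'-y)/t\}&\text{if }x=x'.
\end{cases}
\end{equation}
For $b=(x,y)$, write $b^+=(x,y+1)$. If $b$ and $c$ lie in the same cell, then \eqref{eq:cycle} gives
\begin{equation}\label{eq:succ}
q(b^+,b)=1-\frac1t,\qquad q(b^+,c)+q(c^+,b)\ge1-\frac2t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
We treat the two claims separately.

\paragraph{Case 1: general $k$.}
Fix a prime $m>\max\{k,3\}$. Take candidates $b_1,\dots,b_k$ of $C_{m,t}$ and weights $w$. If all of them lie in one cell $x$, then any candidate in cell $x+1$ achieves $1-\frac1m>\frac34\ge\frac12+\frac1{2k}$.

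Suppose that at least two cells are occupied. For an occupied cell $x$, let $n_x$ be the number of indices $j$ with $b_j$ in that cell, and let $W_x$ be their total weight. Put
\[
G_x=\sum_{x'\ne x}W_{x'}\Bigl\{\frac{x'-x}m\Bigr\}+W_x\Bigl(\frac12+\frac1{2n_x}\Bigr).
\]
Some challenger in cell $x$ achieves at least $G_x-\frac1t$. This is immediate from \eqref{eq:cycle} if $W_x=0$. Otherwise, choose an index $j$ in the cell with probability $w_j/W_x$, and take $b_j^+$. By \eqref{eq:succ} and Cauchy--Schwarz, the expected contribution of the members in cell $x$ is at least
\[
W_x\Bigl(\frac12-\frac1t\Bigr)+\frac1{2W_x}\sum_{j\text{ in cell }x}w_j^2
\ \ge\ W_x\Bigl(\frac12+\frac1{2n_x}\Bigr)-\frac1t.
\]

Next, $\{d\}+\{-d\}=1$ for $d\notin\Z$, so
\[
\sum_xW_xG_x=\frac12+\sum_x\frac{W_x^2}{2n_x}\ge\frac12+\frac1{2k},
\]
with equality only if $W_x=n_x/k$ for all occupied $x$. Suppose that $\max_xG_x\le\frac12+\frac1{2k}$. Then $W_x=n_x/k$ and $G_x=\frac12+\frac1{2k}$ for every occupied $x$. Multiplying the latter equation by $2km$ gives
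\[
2\sum_{x'}n_{x'}\bigl((x'-x)\bmod m\bigr)=m(k-n_x).
\]
Hence $2kx\equiv2\sum_{x'}n_{x'}x'\pmod m$. Since $2k$ is invertible modulo $m$, only one cell satisfies this congruence, a contradiction.

Thus $\max_xG_x>\frac12+\frac1{2k}$. This maximum is continuous in $w$ and does not depend on $t$. There are finitely many assignments of the $k$ indices to cells, and the simplex of weights is compact. So there is an $\varepsilon>0$, depending only on $k$ and $m$, with
\[
\operatorname{val}_{C_{m,t}}(w)\ge\frac12+\frac1{2k}+\varepsilon-\frac1t\qquad\text{for all }w.
\]
Taking $t>1/\varepsilon$ and applying Lemma~\ref{lem:blocks} gives $\theta_k<\frac12-\frac1{2k}$.

\paragraph{Case 2: the bound for pairs.}
By symmetry, let the weights be $(w,1-w)$ with $w\ge\frac12$. Let $b_1,b_2$ have cells $x_1,x_2$ in $C_{m,t}$. If $x_1=x_2$, the next cell achieves $1-\frac1m$. Otherwise put $d=\{(x_2-x_1)/m\}$. Then $b_2^+$ achieves at least $1-wd-\frac1t$, and $b_1^+$ achieves at least $1-(1-w)(1-d)-\frac1t$. So the value is at least $1-L_m(w)-\frac1t$, where
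\[
L_m(w)=\max\Bigl\{\frac1m,\ \max_{d\in\{1/m,\dots,(m-1)/m\}}\min\{wd,\ (1-w)(1-d)\}\Bigr\}.
\]
Checking the possible values of $d$ for $m=5$ and $m=6$ gives the following upper bounds.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{range of }w&L_5(w)&L_6(w)&\frac59L_5(w)+\frac49L_6(w)\\
\hline
{}[\frac12,\frac35]&\frac25w&\frac12(1-w)&\frac29\\
{}[\frac35,\frac23]&\frac35(1-w)&\frac13w&\frac13-\frac5{27}w\\
{}[\frac23,1]&\frac15&\frac29&\frac{17}{81}
\end{array}
\]
The last column never exceeds $\frac29$. Apply Lemma~\ref{lem:blocks} to five copies of $C_{5,t}$ and four copies of $C_{6,t}$, and let $t\to\infty$. This gives $\theta_2\le\frac29$.
\end{proof}

\section{Discussion}
For every $k\ge2$, the worst-case dominating threshold lies strictly between the bounds given by a random committee and by a random election. Several questions remain.
\begin{itemize}
\item What is $\theta_2$? The ideal four-step walk gains $13/1920$, and most of this is lost in the stability estimate.
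\item How large is $\theta_k-(\frac12-\delta_k)$ as a function of $k$? Our proof uses a single chain of challengers and leaves the other $k-2$ seats independent.
\item Can dependent sampling improve the guarantees for small winning sets? Our argument needs the best response to a sampled committee to be unique on almost every ballot. This appears to fail for winning sets, where it is open whether four seats suffice for a majority.
\end{itemize}

\end{document}
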